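\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ja}{\langle\eta\rangle}

\begin{document}

\title{Truncated expansions of every order for American basket options and high-dimensional obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Truncated principal component expansions replace an $N$-dimensional pricing equation by a collection of low-dimensional ones. They are applied to options with early exercise, but their error has been analysed only for linear equations. We give the analysis for the obstacle problem, at every order $m$ and with constants independent of $N$, for a class of kinked payoffs which includes American basket puts. If $\eps$ is the sum of the small eigenvalues, the expansion locates the exercise boundary up to $O(\eps^{m+1})$, and exercising at the approximate boundary loses $O(\eps^{2m+2})$. The usual expansion of the price has error $O(\eps^{m+1})$ outside a thin layer around the boundary, but inside the layer it is in general no better than second order. A shift of the low-dimensional solutions restores the full order everywhere, for prices and deltas. The main step is to show that the free boundary depends smoothly on the eigenvalues, with estimates which persist as these vanish and as maturity is approached.
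\end{abstract}

\noindent{\bf Key words}: high-dimensional PDEs; anchored ANOVA; obstacle problem; free boundary regularity; American options

\section{Introduction}

The value of a derivative on $N$ assets solves a parabolic equation in $N$ space variables, which is out of reach of grid methods unless $N$ is small. For European contracts, simulation is a simple alternative. With early exercise the equation becomes an obstacle problem, and simulation has to be combined with regression \cite{LS01} or with nested conditional expectations \cite{CG18}. A reduction to low-dimensional PDEs therefore has most to offer in this case.

Reisinger and Wittum \cite{RW07} proposed such a reduction for models with a few dominant principal components. One solves the problem with diffusion in these $r$ directions only, and adds corrections in which up to $m$ further directions are switched on. This is an anchored ANOVA decomposition \cite{GH10,KSWW10} in the eigenvalues of the covariance matrix. The method has performed well for Bermudan swaptions in up to 60 dimensions \cite{RW15}, and in~'t~Hout and Snoeijer have applied it to Bermudan and American basket puts \cite{HS21a,HS21b}.

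The theory does not cover these applications. Reisinger and Wissmann \cite{RW17} proved error bounds for the linear heat equation with $m=1,2$, conjectured their form for larger $m$, and named non-linear and free boundary problems as a goal beyond their analysis. For American options, \cite{HS21b} assesses the approximation by numerical comparison with a second approximation. We know of no previous proof that the corrections improve the order of accuracy, even for $m=1$.

The linear proofs differentiate the equation $2m+2$ times, and this is impossible for an obstacle problem, whose solution has a jump in its second derivatives. One has to differentiate the free boundary instead. There are then three difficulties. The expansion is made around a degenerate operator, which does not smooth in the directions to be differentiated. The free boundary has unbounded speed at maturity, where it leaves the kink of the payoff like $\sqrt{t|\log t|}$ \cite{BBRS95}. Finally, the constants in free boundary regularity theory depend on the dimension.

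For a fixed uniformly parabolic operator, smoothness of the free boundary near regular points goes back to Caffarelli \cite{C77} and Kinderlehrer and Nirenberg \cite{KN77}; see also \cite{CPS04,LM15}, and \cite{LS09} for options on several assets. Its dependence on the obstacle was studied in the elliptic case by Schaeffer \cite{S75}, and by Serfaty and Serra \cite{SS18}, who obtain two derivatives in a parameter with quantitative bounds. Perturbation expansions of American prices in multi-factor models are derived in \cite{FPS01,MS10}, among others, without error bounds of arbitrary order.

In this article, we
\begin{itemize}
\item prove error bounds of every order, independent of $N$, for the price, the deltas and the exercise boundary, with the dependence on the eigenvalues conjectured in \cite{RW17} for the linear case;
\item show that the resulting exercise strategy is optimal to twice that order;
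\item show that the usual expansion saturates at second order near the exercise boundary, and remove this defect without solving further PDEs;
\item prove that the free boundary is infinitely differentiable in the eigenvalues and in the degenerate directions, with bounds up to maturity.
\end{itemize}
Regularity theory is applied only to the low-dimensional problems. From their solutions we build an approximate solution of the full problem, which is then controlled by a verification argument. This is why $N$ does not enter.

Section \ref{sec:setup} defines the expansions and states the results. Section \ref{sec:error} derives the error bounds from a regularity theorem, which is proved in Section \ref{sec:reg}. Section \ref{sec:model} treats the Black-Scholes basket put and the sharpness of the bounds, and Section \ref{sec:concl} discusses what remains open.

\section{Set-up and main result}\label{sec:setup}

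Write $z=(x,y)\in\R\times\R^{N-1}$ with $x=z_1$, let $\partial_k=\partial/\partial z_k$, and let $t$ be the time to maturity. We consider
\begin{equation}\label{eq:obst}
\min\big(\cH u,\;u-\psi^+\big)=0,\qquad u(\cdot,0)=\psi^+(\cdot,0),\qquad \cH=\partial_t-\sum_{k=1}^N\lambda_k\partial_k^2,
\end{equation}
where $\psi(z,t)$ is smooth, $\psi^\pm=\max(\pm\psi,0)$, all $\lambda_k>0$, and $x$ is scaled so that $\lambda_1=1$. The solution is understood as
\begin{equation}\label{eq:stop}
u(z,t)=\sup_{\tau\le t}\E\,\psi^+(Z_\tau,t-\tau),\qquad Z_s=(X_s,Y_s)=z+\big(\sqrt{2\lambda_k}\,B^k_s\big)_{k},
\end{equation}
where $B$ is a standard Brownian motion and $\tau$ runs over stopping times.

Fix $1\le r<N$ and put $J=\{r+1,\ldots,N\}$. For $\theta\in[0,1]^J$, let $\cH_\theta$ be the operator with coefficients $\lambda_k(\theta)=\theta_k\lambda_k$ for $k\in J$ and $\lambda_k(\theta)=\lambda_k$ for $k\le r$.

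\begin{ass}\label{ass}
There are positive constants $c_0,C_0,C_1,\ldots$ such that, on $\R^N\times[0,2T]$ and for all $k\ge2$ and all $\theta$:
\begin{enumerate}
\item[(A1)] $\sum_j\lambda_j\le C_0$, and each partial derivative of $\psi$ of order $n\ge1$ in $(z,t)$ is bounded by $C_n(1+\psi^-)$;
\item[(A2)] each $\psi(\cdot,y,t)$ has a zero, $\partial_1\psi\le-c_0$ on $\{\psi\le0\}$, and $\partial_1\psi+c_0|\partial_k\psi|\le0$;
\item[(A3)] $f_\theta:=\cH_\theta\psi$ satisfies $f_\theta\ge c_0$ on $\{\psi\ge0\}$, and $\partial_1f_\theta+c_0|\partial_kf_\theta|\le0$.
\end{enumerate}
\end{ass}

The assumption is in force throughout. It says that the payoff decreases along the first principal component and that waiting is costly in the money. It holds for a basket put on positively correlated assets if the interest rate exceeds, for each asset, the dividend yield plus half the variance not explained by the first $r$ components (Proposition \ref{pro:basket}).

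The zero set of $\psi$ is a graph $x=h(y,t)$, and each derivative of $h$ is bounded. Fix a smooth non-decreasing function $\Theta$ which is the identity on $[-1,\infty)$ and constant on $(-\infty,-2]$, and set $g=\Theta(\psi)$. Then $g^+=\psi^+$, each derivative of $g$ is bounded, and there is $c_1>0$ such that
\begin{equation}\label{eq:c1}
g=\psi\quad\text{and}\quad f_\theta\ge c_1\qquad\text{on }\{x\le h+c_1\}.
\end{equation}
By Lemma \ref{lem:basic} below, the exercise region $\{u=\psi^+,\,t>0\}$ has the form $\{x\le b(y,t)\}$, and the same is true for each $\cH_\theta$.

\begin{defi}
For $\nu\subseteq J$, let $u^\nu$ and $b^\nu$ be the solution and the exercise boundary of \eqref{eq:obst} for the operator $\cH_\theta$ with $\theta=1_\nu$, and let
\[
W^\nu(\xi,y,t)=(u^\nu-g)\big(b^\nu(y,t)+\xi,y,t\big),\qquad\xi\ge0.
\]
For any family $(F^\nu)_{\nu\subseteq J}$, put
\[
\Delta^\nu F=\sum_{\mu\subseteq\nu}(-1)^{|\nu\setminus\mu|}F^\mu,\qquad F_{r,m}=\sum_{|\nu|\le m}\Delta^\nu F.
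\]
\end{defi}

Thus $u_{r,m}$ is the truncated expansion of \cite{RW07,RW17}. For a fixed $y$, it requires the solution of $O(N^m)$ obstacle problems of dimension at most $r+m$. The same solutions provide $b_{r,m}$ and $W_{r,m}$.

\begin{defi}
The \emph{aligned expansion} and the \emph{expanded exercise rule} are
\begin{align*}
\bar u_{r,m}(z,t)&=g(z,t)+W_{r,m}\big((x-b_{r,m}(y,t))^+,y,t\big),\\
\tau_{r,m}&=\inf\{s<t:\;X_s\le b_{r,m}(Y_s,t-s)\}\wedge t.
\end{align*}
\end{defi}

In $\bar u_{r,m}$, the functions $u^\nu-g$ are shifted in $x$ until their free boundaries coincide, and are combined only afterwards. The variable $\xi$ is that of front-fixing methods for a single asset \cite{WK97}. With $\lambda_\nu=\prod_{k\in\nu}\lambda_k$, the errors are measured by
\[
\eps=\sum_{k\in J}\lambda_k,\qquad \cE_m=\sum_{\nu\subseteq J,\;|\nu|=m+1}\lambda_\nu\;\le\;\frac{\eps^{m+1}}{(m+1)!}.
\]

\begin{thm}\label{thm:main}
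Let $0\le m<N-r$. There is a constant $C$, which depends only on $r$, $m$, $T$, $\Theta$ and the constants in Assumption \ref{ass}, and not on $N$, such that for all $z\in\R^N$ and $0<t\le T$:
\begin{enumerate}[(a)]
\item $|b-b_{r,m}|\le C\,\cE_m$;
\item $0\le u(z,t)-\E\,\psi^+(Z_{\tau_{r,m}},t-\tau_{r,m})\le C\,\cE_m^2$;
\item $|u-\bar u_{r,m}|+t^{1/3}\max_k|\partial_k(u-\bar u_{r,m})|\le C\,\cE_m$;
\item $|u-u_{r,m}|\le C\,\cE_m$, provided that $m\le1$ or $|x-b(y,t)|\ge C\eps$.
\end{enumerate}
\end{thm}
\begin{proof}
This is given in Section \ref{subsec:proof}.
\end{proof}

\begin{rem}
The approximation computed in \cite{HS21b} is $u_{1,1}$. By (d), its maximum error is at most $C\sum_{1<i<k}\lambda_i\lambda_k$, which has the form of the linear bound in \cite{RW17}. Section \ref{subsec:sharp} shows that the order in (d) is sharp, and that the layer around $b$ must be excluded for every $m\ge2$.
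\end{rem}

From now on, $c$ and $C$ are positive constants independent of $N$. The letter $\kappa$ denotes a positive exponent which can be taken as small as we wish at the expense of $c$ and $C$. All three may change from line to line. Our second result concerns the low-dimensional problems.

\begin{thm}\label{thm:reg}
The functions $b^\nu$ and $W^\nu$ are smooth for $\xi\ge0$, $y\in\R^{N-1}$, $0<t\le T$, and $W^\nu=W^\nu_\xi=0$ at $\xi=0$. For every $\kappa>0$,
\begin{align}
|\partial_y^\alpha\partial_t^j\Delta^\nu(b-h)|&\le C\lambda_\nu\,t^{1/2-j-\kappa},\label{R1}\\
|\partial_y^\alpha\partial_\xi^i\partial_t^j\Delta^\nu W|&\le
\begin{cases}C\lambda_\nu\,t^{(1-i)/2-j-\kappa}&\text{if }|\nu|+i+j\ge1,\\ Ct^{-\kappa}&\text{otherwise,}\end{cases}\label{R2}\\
W^\nu&\ge c\min(\xi,t^{1/2+\kappa})^2,\label{R3}\\
|\Delta^\nu W|&\le C\lambda_\nu\,t^{-\kappa}\,W^\emptyset\qquad\text{if }\lambda_k\le t^\kappa\text{ for all }k\in\nu.\label{R4}
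\end{align}
The constants depend only on $|\alpha|,i,j,|\nu|,\kappa,r,T,\Theta$ and those in Assumption \ref{ass}.
\end{thm}
\begin{proof}
This is given in Section \ref{subsec:regproof}.
\end{proof}

\section{Error bounds for expansions of every order}\label{sec:error}

We use the following standard facts \cite{JLL90,K80,PS06}. The value \eqref{eq:stop} is continuous. The first entry time $\tau^*$ into the exercise region, capped at $t$, is optimal, and $u(Z_s,t-s)$ is a martingale up to $\tau^*$. For $t>0$, in the variables which carry diffusion, $u$ is locally in $W^{2,1}_q$ for all $q<\infty$ and solves \eqref{eq:obst} almost everywhere. It\^o's formula holds for functions with this regularity.

\subsection{Auxiliary results}

The first lemma is an elementary form of the remainder estimate for anchored decompositions; compare \cite{GH10,KSWW10}. We write $\partial_\theta^\nu=\prod_{k\in\nu}\partial/\partial\theta_k$.

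\begin{lem}\label{lem:anova}
Let $F\in C^{m,1}([0,1]^J)$ and $F^\nu=F(1_\nu)$. If $|\partial_\theta^\nu F|\le L\lambda_\nu$ almost everywhere for all $|\nu|=m+1$, then $|F^J-F_{r,m}|\le L\,\cE_m$.
\end{lem}
\begin{proof}
We have $F^J-F_{r,m}=\sum_{|\mu|>m}\Delta^\mu F$. Group the sets $\mu$ according to the set $\nu$ of their $m+1$ smallest elements. The sum over one group is the mixed difference of $F$ in the variables $\nu$, with the other $\theta_k$ equal to $1$ for $k>\max\nu$ and to $0$ otherwise. It is bounded by $L\lambda_\nu$.
\end{proof}

In the next two lemmas $\theta$ is arbitrary, $t\le2T$, and $u$, $Z$ and $f=f_\theta$ belong to $\cH_\theta$. Let $P_t$ be the semigroup of $Z$, and put
\[
g_0=g(\cdot,0),\qquad u^E=P_tg_0^+,\qquad v=u-\psi,\qquad w=u-g.
\]
For $t>0$ we have $u>0$. Hence the exercise region equals $\{v=0\}=\{w=0\}$ and lies in $\{x<h\}$. In particular, stopping before maturity with $\psi\le0$ is never optimal, and It\^o's formula gives
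\begin{equation}\label{eq:v}
v(z,t)=\sup_{\tau\le t}\E\Big[-\int_0^\tau f(Z_s,t-s)\,ds+\psi^-(Z_t,0)1_{\{\tau=t\}}\Big],
\end{equation}
with the supremum attained at $\tau^*$.

\begin{lem}\label{lem:barrier}
Let $\delta,t_1>0$ and $I=[(t_1-\delta^2)^+,t_1]$. Let $\gamma(y,t)\le h+c_1$ be smooth for $t\in I$, with $\gamma(\cdot,0)\le h(\cdot,0)$ if $0\in I$. Suppose that
\[
1+\sum_{k\ge2}\lambda_k(\partial_k\gamma)^2+\delta|\cH_\theta\gamma|\le\Lambda,\qquad w\le\frac{c_1\delta^2}{4\Lambda}\quad\text{on }\{x\le\gamma,\ t\in I\}.
\]
Then $w(z,t_1)=0$ whenever $x\le\gamma(y,t_1)-\delta$.
\end{lem}
\begin{proof}
The function $\Gamma=\frac{c_1}{4\Lambda}((x-\gamma+\delta)^+)^2+\frac{c_1}2(t_1-t)$ satisfies $\cH_\theta\Gamma\ge-c_1$ on $\{x\le\gamma\}$. Start at $(z,t_1)$, and stop at the first time $\tau$ at which $w=0$, or $X=\gamma$, or $I$ is exhausted. In each case $w\le\Gamma$ at the stopping point. By \eqref{eq:c1},
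\[
w(z,t_1)\le\E[w(Z_\tau,t_1-\tau)-c_1\tau]\le\E[\Gamma(Z_\tau,t_1-\tau)-c_1\tau]\le\Gamma(z,t_1)=0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:basic}
\begin{enumerate}[(i)]
\item The function $v$ is non-decreasing in the directions $e_1\pm c_0e_k$, $k\ge2$.
\item We have $0\le u-u^E\le Ct$, and $\E|g(Z_\tau,t-\tau)-g(z,t)|\le C\sqrt t$ for every $\tau\le t$.
\item The exercise region is $\{x\le b(y,t)\}$, where $0<h-b\le Ct^{1/2-\kappa}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from \eqref{eq:v}, (A2) and (A3). By (A1), both $\cH_\theta g$ and $\sum_k\lambda_k(\partial_kg)^2$ are bounded. It\^o's formula gives the second claim in (ii), and also $|g-P_tg_0|\le Ct$. Therefore $g^+\le u^E+Ct$, and optional stopping gives the first claim.

It follows that $w\le Ct+P_tg_0^-\le Ct+C\,\PP(X_t>h(Y_t,0))$. The drift and the diffusion coefficient of $X_s-h(Y_s,t-s)$ are bounded. Fix $t_1$ and put $\gamma=h-t_1^{1/2-\kappa}$. The exponential martingale inequality shows that $w\le Ct_1$ on $\{x\le\gamma,\,t\le t_1\}$. Lemma \ref{lem:barrier} now applies with $\Lambda=C(1+\delta)$ and $\delta$ a large multiple of $\sqrt{t_1}$. Together with (i), this proves (iii).
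\end{proof}

\subsection{An equation for the aligned expansion}

Fix an order $M$. With $\theta_\nu=\prod_{k\in\nu}\theta_k$, define
\begin{equation}\label{eq:interp}
\bb(\theta)=\sum_{|\nu|\le M}\theta_\nu\,\Delta^\nu b,\qquad \bW(\theta)=\sum_{|\nu|\le M}\theta_\nu\,\Delta^\nu W.
\end{equation}
This pair equals $(b^\nu,W^\nu)$ at $\theta=1_\nu$ if $|\nu|\le M$, and it equals $(b_{r,M},W_{r,M})$ at $\theta=1_J$. For every $\theta$, we have $\bW=\bW_\xi=0$ at $\xi=0$. Since $\sum_{\mu\supseteq\nu}\lambda_\mu\le e^\eps\lambda_\nu$, the derivatives $\partial_\theta^\nu(\bb-h)$ and $\partial_\theta^\nu\bW$ satisfy the bounds \eqref{R1} and \eqref{R2} stated for the differences $\Delta^\nu$.

Write $b^*=b_{r,M}$, $W^*=W_{r,M}$, $u^*=\bar u_{r,M}$, $w^*=u^*-g$ and $f=\cH\psi$. For a stopping time $\tau\le t$, let $\Pi_\tau$ equal $g(Z_\tau,t-\tau)$ on $\{\tau<t\}$ and $g_0^+(Z_t)$ on $\{\tau=t\}$. Then
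\[
\E\,\Pi_\tau\le\E\,\psi^+(Z_\tau,t-\tau)\le u(z,t),
\]
with equality for $\tau=\tau^*$.

\begin{pro}\label{pro:high}
There is $\eps_0>0$, independent of $N$, such that for $\eps\le\eps_0$ and every $\tau\le t$,
\begin{equation}\label{eq:verif}
u^*(z,t)-\E\,\Pi_\tau=\E\Big[w^*(Z_\tau,t-\tau)1_{\{\tau<t\}}+\int_0^\tau\big(f1_{\{x<b^*\}}\big)(Z_s,t-s)\,ds\Big]+O(\eps^{M+1}).
\end{equation}
Moreover, $|u-u^*|\le C\eps^{M+1}$ and $|b-b^*|\le C\eps^{(M+1)/9}$.
\end{pro}

\begin{proof}
\emph{The residual.} Apply $\cH_\theta$ to $g+\bW(x-\bb,y,t)$ and evaluate at $x=\bb+\xi$. The result is
\[
R(\theta)=(\cH_\theta g)(\bb+\xi,y,t)+\bW_t-\bb_t\bW_\xi-\bW_{\xi\xi}-\sum_{k\ge2}\lambda_k(\theta)\big(\partial_k-(\partial_k\bb)\partial_\xi\big)^2\bW.
\]
Fix $\xi>0$, $y$ and $t$. Then $R(1_\nu)=0$ for $|\nu|\le M$, because $u^\nu$ solves its own equation in its continuation region. Each derivative in $\theta_k$ produces a factor $\lambda_k$, whether it falls on $\bb$, on $\bW$ or on $\lambda_k(\theta)$. The sums over $k$ are controlled by $\sum_k\lambda_k\le C_0$, and by \eqref{R1} and \eqref{R2} no term is more singular than $t^{-1/2-\kappa}$. Hence $|\partial_\theta^\nu R|\le C\lambda_\nu t^{-2/3}$ for $|\nu|=M+1$. Lemma \ref{lem:anova} gives
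\begin{equation}\label{eq:res}
|\cH u^*|\le C\eps^{M+1}t^{-2/3}\qquad\text{on }\{x>b^*\}.
\end{equation}

For small $\eps$ we have $b^*\le b^\emptyset+C\eps\le h+c_1$, so $\cH u^*=f\in[c_1,C]$ on $\{x<b^*\}$. The function $u^*$ is $C^1$ across $x=b^*$. Also $|u^*-u^\emptyset|\le Ct^{1/3}$ by \eqref{R1} and \eqref{R2}, so $u^*\to g_0^+$ uniformly as $t\to0$. Since the bound \eqref{eq:res} is integrable in time, It\^o's formula yields \eqref{eq:verif}.

\emph{The obstacle condition.} Let $t_0=\eps^{3(M+1)}$, and use \eqref{R4} with $\kappa=1/(6M+6)$. For $t\ge t_0$ we have $t^\kappa\ge\sqrt\eps$, and hence $|W^*-W^\emptyset|\le C\sqrt\eps\,W^\emptyset$. For all $t$, \eqref{R2} gives $|W^*-W^\emptyset|\le Ct^{1/3}$. Thus, for small $\eps$,
\begin{equation}\label{eq:pos}
W^*\ge\tfrac12W^\emptyset\ge0\quad(t\ge t_0),\qquad W^*\ge-C\eps^{M+1}\quad(t\le t_0).
\end{equation}
Taking $\tau=\tau^*$ in \eqref{eq:verif} now gives $u^*\ge u-C\eps^{M+1}$. If $\tau$ is the entry time into $\{x\le b^*\}$, the expectation on the right of \eqref{eq:verif} vanishes, which gives $u^*\le u+C\eps^{M+1}$.

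\emph{The boundary.} Let $\delta^3=\eps^{M+1}$. For $t\le\delta$, both $b$ and $b^*$ are within $C\delta^{1/3}$ of $h$, by Lemma \ref{lem:basic} and \eqref{R1}. Let $t\ge\delta$. We have $w\le C\delta^3$ on $\{x\le b^*\}$, and $\delta|\cH b^*|\le C$ on $[t-\delta^2,t]$. Lemma \ref{lem:barrier} with $\gamma=b^*$ gives $b\ge b^*-\delta$. On the other hand, \eqref{eq:pos} and \eqref{R3} give $w(b^*+\delta,y,t)\ge c\delta^2-C\delta^3>0$, so $b\le b^*+\delta$.
\end{proof}

\subsection{Proof of the error bounds}\label{subsec:proof}

We use an expansion of much higher order than $m$ as a substitute for the exact solution.

\begin{proof}[Proof (of Theorem \ref{thm:main})]
Relabel so that $\lambda_{r+1}\ge\ldots\ge\lambda_N$, and put $r'=r+m$ and $\eps'=\sum_{k>r'}\lambda_k$. If at most $m$ indices are removed from $J$, the remaining eigenvalues sum to at least $\eps'$. Therefore
\[
(\eps')^{m+1}\le(m+1)!\,\cE_m.
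\]
The quantities estimated in (a)--(c) are bounded by a constant, by Lemma \ref{lem:basic}, Theorem \ref{thm:reg} and $|\partial_ku|\le\sup|\partial_kg|$. For these parts we may thus assume that $\cE_m$ is small.

Assumption \ref{ass} remains valid with $r'$ in place of $r$. Apply Proposition \ref{pro:high} with $r'$ and $M+1=9(m+1)$. This gives
\begin{equation}\label{eq:star}
|u-u^*|\le C\cE_m^2,\qquad|b-b^*|\le C\cE_m,
\end{equation}
and \eqref{eq:verif} holds with remainder $O(\cE_m^2)$. In terms of the differences for the original $r$, the expansion $F_{r',M}$ is the sum of $\Delta^\nu F$ over those $\nu\subseteq J$ with at most $M$ elements above $r'$. Hence $F_{r',M}-F_{r,m}$ contains only terms with $m<|\nu|\le M+m$. Since $\sum_{|\nu|>m}\lambda_\nu\le e^\eps\cE_m$, we obtain
\begin{equation}\label{eq:diff}
|\partial_y^\alpha(b^*-b_{r,m})|\le C\cE_m\,t^{1/2-\kappa},\qquad|\partial_y^\alpha\partial_\xi^i(W^*-W_{r,m})|\le C\cE_m\,t^{(1-i)/2-\kappa}.
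\end{equation}

\emph{(a)} This follows from \eqref{eq:star} and \eqref{eq:diff}.

\emph{(b)} Choose $\delta=C\cE_m$ such that $|b^*-b_{r,m}|\le\delta t^{1/3}$, and take $\tau=\tau_{r,m}$ in \eqref{eq:verif}. As $|W^*|\le Ct^{-2/3}\xi^2$, the first term on the right is $O(\delta^2)$. The second is at most $C$ times the expected time before $\tau$ during which
\[
0<\Xi_s:=X_s-b_{r,m}(Y_s,t-s)\le\delta(t-s)^{1/3}.
\]
The quadratic variation of $\Xi$ grows at a rate between $2$ and $C$, and its drift is bounded by $C(t-s)^{-2/3}$. For $a>0$, apply It\^o's formula to $\int_0^{\Xi}(a-\xi)^+d\xi\in[0,a^2/2]$. On any time interval on which the drift is bounded by $1/(2a)$, this shows that the expected time spent in $(0,a)$ before $\tau$ is at most $a^2$. We use this with $a=\delta T^{1/3}$ for $t-s\ge\delta$, and with $a=\delta^{4/3}$ for $C'\delta^2\le t-s\le\delta$, where $C'$ is large. The remaining interval has length at most $C'\delta^2$. The total is $O(\delta^2)$.

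\emph{(c)} By \eqref{eq:diff} and \eqref{R2}, we have $|u^*-\bar u_{r,m}|\le C\cE_m$ and $|\partial_k(u^*-\bar u_{r,m})|\le C\cE_mt^{-\kappa}$. With \eqref{eq:star}, this gives the bound for the values. Next, $\partial_k^2g^+\ge-C$ in the sense of distributions, and $u$ inherits this from \eqref{eq:stop}. Hence $\partial_k^2(u-u^*)\ge-Ct^{-2/3}$. A function on $\R$ with $\phi''\ge-L$ satisfies $|\phi'|\le2(L\sup|\phi|)^{1/2}$, and so $|\partial_k(u-u^*)|\le Ct^{-1/3}\cE_m$.

\emph{(d)} Take \eqref{eq:interp} with the original $r$ and $M=m$. For fixed $(z,t)$, let
\[
F(\theta)=\bW(\theta)\big((x-\bb(\theta))^+,y,t\big).
\]
Then $F^J=\bar u_{r,m}-g$ and $F_{r,m}=u_{r,m}-g$. By \eqref{R1}, and by (a) with $m=0$, we have $|\bb(\theta)-b|<C\eps$ for all $\theta$. So $F$ is smooth if $|x-b|\ge C\eps$. It is $C^{1,1}$ in any case, because $\bW=\bW_\xi=0$ at $\xi=0$. In the chain rule, each $\xi$-derivative of $\bW$ costs a factor $t^{-1/2}$ and is accompanied by a $\theta$-derivative of $\bb$, which carries $t^{1/2-\kappa}$. Thus $|\partial_\theta^\nu F|\le C\lambda_\nu t^{1/2-\kappa}$ for $|\nu|=m+1$. Lemma \ref{lem:anova} gives $|\bar u_{r,m}-u_{r,m}|\le C\cE_m$, and (d) follows from (c).
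\end{proof}

\section{Regularity in $\lambda$ and $z$}\label{sec:reg}

This section proves Theorem \ref{thm:reg}. From Section \ref{sec:error}, it uses only the standard facts, \eqref{eq:v} and Lemma \ref{lem:basic}.

We first move the eigenvalues from the operator into the obstacle. Fix $\nu$, and let $I=\{2,\ldots,r\}\cup\nu$ and $d=|I|+1$. Put $\sigma_k=\sqrt{\lambda_k}$ for $2\le k\le r$, and let $\sigma_k$ vary in $[-\sqrt{\lambda_k},\sqrt{\lambda_k}]$ for $k\in\nu$. Consider the problem for $\cH_\theta$, where $\theta_k\lambda_k=\sigma_k^2$ on $\nu$ and $\theta_k=0$ on $J\setminus\nu$. In all functions, replace $y$ by $y+\sum_{k\in I}\sigma_k\eta_ke_k$, keeping their names. From now on the space variable is $z=(x,\eta)\in\R^d$, and
\[
p=\big(y,(\sigma_k)_{k\in\nu}\big)
\]
is a parameter. The operator becomes $H=\partial_t-\nabla^2$, the process becomes $Z=z+\sqrt2B$, and neither depends on $p$. The derivatives of the data in $(z,t)$ obey the same kind of bounds as before, and each derivative in $p$ costs at most a factor $C\ja$, where $\ja=1+|\eta|$. The original functions are recovered at $\eta=0$, where they are even in each $\sigma_k$. Put
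\[
h_0=h(\cdot,0),\qquad\beta=b-h_0,\qquad\Omega=\{x>b\}.
\]

Let $\cD$ stand for any product of the operators $\sqrt t\,\partial_\xi$, $\sqrt t\,\partial_{\eta_k}$, $t\partial_t$ and partial derivatives in $p$. We write $F\in S^a_n$, for a function of $(\xi,\eta,t;p)$ or of $(\eta,t;p)$, if for each $\cD$ with at most $n$ derivatives in $p$ the function $\cD F$ is continuous in all variables and
\begin{equation}\label{eq:class}
|\cD F|\le C\ja^Ct^{a/2-\kappa}\qquad\text{for every }\kappa>0.
\end{equation}
Here $C$ may depend on $\kappa$, $d$ and the length of $\cD$, but not on $N$, on $p$, or on which components of $p$ are differentiated. Clearly $S^a_nS^{a'}_n\subseteq S^{a+a'}_n$.

\subsection{Smoothing of the kink}

Let $e=u-u^E$ be the early exercise premium, and let $\chi=g-u^E$, so that $w=e-\chi$. In terms of the distance $\zeta=x-h_0$ to the kink,
\[
\hat\chi(\zeta,\eta,t):=\chi(h_0+\zeta,\eta,t)=U-V,
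\]
where $U$ and $V$ are $g-P_tg_0$ and $P_tg_0^-$, evaluated at $(h_0+\zeta,\eta)$. For these functions, $\zeta\in\R$ plays the role of $\xi$. The function $U$ is smooth up to $t=0$ and vanishes there, so $U\in S^2_\infty$. For $V$ we use the smoothing of a transversal kink by integration, as in \cite{GKS10,RW17}, but we need bounds relative to $V$ itself.

\begin{lem}\label{lem:euro}
For every $\cD$,
\[
|\cD V|\le C\ja^CV^{1-\kappa},\qquad|\cD V_\zeta|+|\cD(\sqrt t\,V_t)|\le C\ja^C.
\]
\end{lem}
\begin{proof}
Let $k(\zeta,\eta;p)=g_0^-(h_0+\zeta,\eta)$. This function vanishes for $\zeta\le0$, is smooth for $\zeta\ge0$, and is comparable to $\min(\zeta^+,1)$ by (A2). So any derivative $k'$ of $k$ in $(\eta,p)$ satisfies
\begin{equation}\label{eq:k}
|k'|\le C\ja^Ck,\qquad|\partial_\zeta k'|\le C\ja^C.
\end{equation}
Let $\varrho=\sqrt{2t}$, let $G$ be standard normal in $\R^{d-1}$, and let $\varphi$ be the standard normal density on $\R$. Then
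\[
V=\E\int_\R k(\zeta+\varrho\omega,\eta+\varrho G)\,\varphi(\omega+A)\,d\omega,\qquad A=\int_0^1G\cdot\nabla h_0(\eta+s\varrho G)\,ds.
\]
All derivatives of $A$ in $(\eta,\varrho,p)$ are polynomially bounded in $(\eta,G)$. If $\zeta+\varrho\omega$ is used as the variable of integration, no derivative falls on the first argument of $k$. Hence $\cD V$ is a finite sum of integrals of the same form, with $k$ replaced by some $k'$ times a weight which is polynomially bounded in $(\eta,G,\omega)$. By \eqref{eq:k}, H\"older's inequality and the boundedness of $k$, each is at most $C\ja^CV^{1-\kappa}$.

For the second estimate, differentiate the displayed formula once in $\zeta$ or $\varrho$ directly. This gives integrals of the same form in which $\partial_\zeta k$ may also occur. Then apply $\cD$ as before, and use \eqref{eq:k} and $V_\varrho=\varrho V_t$.
\end{proof}

On the free boundary $\hat\chi=e\ge0$, so $V\le U\le Ct$ there. By Lemma \ref{lem:euro}, $\hat\chi$ satisfies all bounds \eqref{eq:class} with $a=2$ at the points $\zeta=\beta$. The chain rule gives, for any component of $p$,
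\begin{equation}\label{eq:comp}
\beta\in S^1_n\quad\Longrightarrow\quad\hat\chi|_{\zeta=\beta}\in S^2_n,\qquad(\partial_p\hat\chi)|_{\zeta=\beta}\in S^2_n,\qquad(\partial_\zeta\partial_p\hat\chi)|_{\zeta=\beta}\in S^1_n.
\end{equation}

\subsection{Regularity in $z$ and $t$ up to maturity}

We begin by comparing the time derivative with the $x$-derivative. Representations of both derivatives through the optimal stopping time were used to obtain Lipschitz boundaries in \cite{DS19}.

\begin{lem}\label{lem:time}
Almost everywhere on $\{x\le h+\sqrt t,\ t\le2T\}$, we have $|v_t|\le Ct^{-1/2}v_x^{1-\kappa}$.
\end{lem}
\begin{proof}
By Brownian scaling, \eqref{eq:v} expresses $v$ as the supremum, over stopping times $\vartheta\le1$, of
\[
\Phi_\vartheta(z,t)=\E\Big[-t\int_0^\vartheta f\big(z+\sqrt{2t}B_s,t(1-s)\big)\,ds+\psi^-\big(z+\sqrt{2t}B_1,0\big)1_{\{\vartheta=1\}}\Big].
\]
For $t>0$ these functions are differentiable, and locally Lipschitz uniformly in $\vartheta$. So $v$ is differentiable almost everywhere, and there its derivatives are those of the optimal $\Phi_\vartheta$.

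Let $A=\{\tau^*=t,\ \psi(Z_t,0)<0\}$ and $\Xi=\exp(C\sup_{s\le t}|Z_s-z|/\sqrt t)$. Every moment of $\Xi$ is bounded. By (A1), $1+\psi^-\le\exp(C(x-h)^+)$. Thus, for $C$ large, $1+\psi^-\le C\Xi$ along the path, and $\psi^-(Z_t,0)\le C\sqrt t\,\Xi$. Differentiating $\Phi_\vartheta$ gives
\begin{equation}\label{eq:vt}
v_x\ge c_0\PP(A),\qquad|v_t|\le C\,\E[\Xi\,\tau^*/t]+Ct^{-1/2}\,\E[\Xi1_A].
\end{equation}
Let $A'$ be the event that the path meets $\{x\ge h+c_1\}$ by time $\tau^*$. From any point of this set, the path stays in $\{x>h\}$ until maturity with probability at least $c$, since $h$ is Lipschitz. No early exercise occurs in $\{x>h\}$. By the strong Markov property, $\PP(A')\le C\,\PP(A)$.

Up to $\tau^*$ we have $f\ge c_1-C\Xi1_{A'}$ along the path. As $v\ge0$, formula \eqref{eq:v} and H\"older's inequality give
\[
c_1\E\tau^*\le Ct\,\E[\Xi1_{A'}]+C\sqrt t\,\E[\Xi1_A]\le C\sqrt t\,\PP(A)^{1-\kappa}.
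\]
Finally, $\E[\Xi\tau^*/t]\le C(\E\tau^*/t)^{1-\kappa}$. Inserting these bounds into \eqref{eq:vt} proves the claim.
\end{proof}

The next lemma is a version, with uniform constants, of the classical regularity theorem \cite{C77,KN77}. Let $Q_\varrho=\{|z|<\varrho,\ |t|<\varrho^2\}$.

\begin{lem}\label{lem:local}
Let $K\ge1$ and $0<\kappa<1$, and let $f\ge1/K$ be smooth on $Q_2$. Suppose that $w\ge0$ lies in $W^{2,1}_q(Q_2)$ for all $q<\infty$, that $0\in\partial\{w>0\}$, and that almost everywhere
\[
Hw=-f1_{\{w>0\}},\qquad|\nabla w|\le Kw_x,\qquad|w_t|\le Kw_x^{1-\kappa}.
\]
Then, in some $Q_\varrho$, we have $\{w>0\}=\{x>b(\eta,t)\}$ with $b$ smooth, $w$ is smooth up to the free boundary, and $c\le w_{xx}\le C$ on $\{w>0\}$. The numbers $\varrho,c,C$, and a bound for each derivative of $b$ at the origin, depend only on $d$, $K$, $\kappa$ and bounds for $f$ and its derivatives.
\end{lem}
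\begin{proof}
The argument is deferred to Appendix \ref{app}.
\end{proof}

\begin{pro}\label{pro:base}
We have $|\nabla b|\le C$ and $\beta\in S^1_0$, with no factor $\ja^C$ in \eqref{eq:class}. Moreover,
\begin{equation}\label{eq:wxx}
c\le w_{xx}\le C\quad\text{for }0<x-b\le ct^{1/2+\kappa},\qquad w_{xx}=\frac f{1+|\nabla b|^2}\quad\text{at }x=b+.
\end{equation}
\end{pro}
\begin{proof}
The gradient bound follows from Lemma \ref{lem:basic}(i). Let $(z_0,t_0)$ be a point with $x_0=b(\eta_0,t_0)$ and $t_0\le T$, and put $\ell=c\,t_0^{1/(2-2\kappa)}$. For small $c$, the cylinder $(z_0,t_0)+Q_{2\ell}$ lies in $\{x\le h+\min(c_1,\sqrt t),\ t_0/2<t<2t_0\}$, where $v=w$ and $f\ge c_1$.

Since $t_0^{-1/2}\ell^{1-\kappa}\le C$, Lemmas \ref{lem:basic}(i) and \ref{lem:time} show that $\ell^{-2}w(z_0+\ell z,t_0+\ell^2t)$ satisfies the hypotheses of Lemma \ref{lem:local}, uniformly in $(z_0,t_0,p)$. Scaling back gives the first part of \eqref{eq:wxx}, and $|\partial_\eta^\alpha\partial_t^jb|\le C\ell^{1-|\alpha|-2j}$ for $|\alpha|+j\ge1$. With Lemma \ref{lem:basic}(iii), and as $\kappa$ is arbitrary, these are the bounds \eqref{eq:class} for $\beta$.

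The function $w$ is continuous in $p$. By the uniform lower bound on $w_{xx}$, so is $b$, and by the Arzel\`a-Ascoli theorem so are its derivatives. The last identity follows by differentiating $w=0$ and $\nabla w=0$ along $x=b$ and using $Hw=-f$.
\end{proof}

\subsection{Regularity in the parameters}

For a function $\phi$ on $\overline\Omega$, we write $\phi\in S^a_n$ if $\phi(b+\xi,\eta,t)$, $\xi\ge0$, is in $S^a_n$. In the variables $(\xi,\eta,t)$, the operator $H$ becomes
\[
H_b=\partial_t-b_t\partial_\xi-\partial_\xi^2-\sum_{k\in I}\big(\partial_{\eta_k}-b_{\eta_k}\partial_\xi\big)^2.
\]
It is uniformly parabolic. If $\beta\in S^1_n$, its second order coefficients lie in $S^0_n$, the coefficient of $\partial_\xi$ lies in $S^{-1}_n$, and $\nabla$ maps $S^a_n$ to $S^{a-1}_n$.

\begin{lem}\label{lem:linear}
Suppose that $\beta\in S^1_n$, $F\in S^0_n$ and $G\in S^2_n$. The problem
\[
H\phi=F\quad\text{in }\Omega,\qquad\phi=G\quad\text{on }x=b
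\]
has a unique classical solution with $|\phi|\le C\ja^Ct^{1/4}$, and $\phi\in S^2_n$.
\end{lem}
\begin{proof}
By optional stopping, such a solution must equal
\[
\E\Big[\int_0^{\tau^*}F(Z_s,t-s)\,ds+G(Z_{\tau^*},t-\tau^*)1_{\{\tau^*<t\}}\Big].
\]
Since the boundary and the data are smooth for $t>0$, this formula does define a solution, smooth up to the boundary. It is bounded by $C\ja^Ct^{1-\kappa}$. By Proposition \ref{pro:base}, after rescaling a backward cylinder of radius $ct^{1/2+\kappa}$ to unit size, the coefficients of $H_b$ are bounded in every $C^k$. The interior and boundary Schauder estimates \cite{L96} on these cylinders give \eqref{eq:class} with $a=2$, for all $\cD$ without derivatives in $p$. Continuity in $p$ follows from these bounds and uniqueness. This proves the case $n=0$.

Let $n\ge1$, and assume the lemma for $n-1$. Work in the variables $(\xi,\eta,t)$, and denote by a dot the derivative in one component of $p$. The difference quotients of $\phi$ in this component solve problems for $H_b$ whose data are bounded in $S^0_0\times S^2_0$ and converge locally. By the case $n=0$ and uniqueness, they converge to the solution of
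\[
H_b\dot\phi=\dot F-\dot H_b\phi,\qquad\dot\phi|_{\xi=0}=\dot G.
\]
As $\phi\in S^2_{n-1}$, these data lie in $S^0_{n-1}\times S^2_{n-1}$. Hence $\dot\phi\in S^2_{n-1}$.
\end{proof}

As in the elliptic problem \cite{SS18}, the velocity of the free boundary is given by the normal derivative of the solution to a Dirichlet problem. To avoid losing a factor $t^{-1/2}$ with each derivative, we differentiate the premium $e$ in place of $u$, and we do so at a fixed distance from the kink.

\begin{pro}\label{pro:param}
We have $\beta\in S^1_\infty$ and $e\in S^2_\infty$.
\end{pro}
\begin{proof}
Suppose that $\beta\in S^1_n$, which is true for $n=0$. We have $He=0$ in $\Omega$, $0\le e\le Ct$, and $e=\hat\chi|_{\zeta=\beta}$ on the boundary. So $e\in S^2_n$, by \eqref{eq:comp} and Lemma \ref{lem:linear}. It remains to show that $\beta\in S^1_{n+1}$.

Let a dot now denote the derivative in one component of $p$ at fixed $(z,t)$. Then $\partial_p\hat\chi=\dot\chi+\dot h_0\chi_x$. By \eqref{eq:comp} and Lemma \ref{lem:linear}, there is $\phi\in S^2_n$ with
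\[
H\phi=-(\nabla^2\dot h_0)\,e_x-2\nabla\dot h_0\cdot\nabla e_x\quad\text{in }\Omega,\qquad\phi=\partial_p\hat\chi\quad\text{on }x=b.
\]
The source term equals $H(\dot h_0e_x)$, and $e_x=\chi_x$ on the boundary. Thus $\phi-\dot h_0e_x$ is caloric in $\Omega$, equals $\dot\chi=\dot g-\dot u^E$ on the boundary, and is $O(\ja^Ct^{1/2-\kappa})$. Also $\dot u^E=P_t(\dot g_01_{\{g_0>0\}})$. Optional stopping gives, in $\Omega$,
\[
\phi-\dot h_0e_x+\dot u^E=\E\big[(\dot g1_{\{g>0\}})(Z_{\tau^*},t-\tau^*)\big].
\]
Since $g\ne0$ at the stopping point almost surely, the right-hand side is the derivative in $p$ of $\E g^+(Z_\tau,t-\tau)$, with $\tau$ held fixed at $\tau^*$. It therefore equals $\dot u$ wherever the Lipschitz function $p\mapsto u(z,t)$ is differentiable. In the exercise region $\dot w=0$ at such points, since $w\ge0$. Hence, for almost every value of the component,
\begin{equation}\label{eq:wdot}
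\dot w=(\phi-\dot h_0e_x-\dot\chi)1_\Omega.
\end{equation}
The right-hand side is continuous, so \eqref{eq:wdot} holds everywhere.

Consequently $w_x$ is $C^1$ in $(x,p)$ on $\{x>b\}$, and $\dot w_x$ and $w_{xx}=e_{xx}-\chi_{xx}$ extend continuously to $\{x\ge b\}$. By \eqref{eq:wxx}, for small $\delta>0$ the equation $w_x=\delta$ defines locally a graph $x=b_\delta$ close to $b$, with $\dot b_\delta=-\dot w_x/w_{xx}$. As $\delta\to0$, we have $b_\delta\to b$, and $\dot b_\delta$ converges locally uniformly. So $\dot b$ exists and equals $-\dot w_x/w_{xx}$ at $x=b+$. By \eqref{eq:wdot},
\[
\dot w_x=\phi_x-\dot h_0w_{xx}-\partial_\zeta\partial_p\hat\chi.
\]
Together with \eqref{eq:wxx}, this yields
\[
\dot\beta=\frac{1+|\nabla b|^2}{f}\,\big(\partial_\zeta\partial_p\hat\chi-\phi_x\big)\Big|_{x=b}.
\]
The first factor lies in $S^0_n$, since $f\ge c_1$ on the boundary. The second lies in $S^1_n$, by \eqref{eq:comp}. Thus $\beta\in S^1_{n+1}$.
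\end{proof}

\subsection{Bounds for the mixed differences}\label{subsec:regproof}

\begin{proof}[Proof (of Theorem \ref{thm:reg})]
Set $\eta=0$, and let $\cD$ contain no $\eta$-derivatives. A smooth function $F$ which is even in each $\sigma_k$ satisfies
\begin{equation}\label{eq:even}
|\Delta^\nu F|\le\lambda_\nu\sup_\sigma\Big|\prod_{k\in\nu}\partial_{\sigma_k}^2F\Big|.
\end{equation}
Thus \eqref{R1} follows from Proposition \ref{pro:param}, because $h-h_0$ is smooth and vanishes at $t=0$.

Next, $W=w(b+\xi)$ is given by
\[
W=e(b+\xi)-U(\beta+\xi)+V(\beta+\xi).
\]
It is smooth, and $W=W_\xi=0$ at $\xi=0$ since $w$ is $C^1$ in $x$. The first two terms lie in $S^2_\infty$. By the chain rule, $\cD$ applied to the third is a sum of terms $(\cD'V)(\beta+\xi)\,O(t^{-\kappa})$. By Lemma \ref{lem:euro}, these are all $O(t^{-\kappa})$, and they are $O(t^{1/2-\kappa})$ if $\cD'$ contains a derivative in $\zeta$ or $t$. The only other term is $\cD V$ itself, in the case where $\cD$ consists of derivatives in $p$. Then $\cD V=\cD k+O(\sqrt t)$, with $k$ as in the proof of Lemma \ref{lem:euro}. At $\eta=0$ the function $k$ does not depend on $\sigma$, so $\cD k=0$ if $\cD$ contains a derivative in $\sigma$. With \eqref{eq:even}, this proves \eqref{R2}.

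The bound \eqref{R3} follows from \eqref{eq:wxx}, the monotonicity of $v$ in $x$, and $w\ge\min(v,1)$.

For \eqref{R4}, fix $\kappa$ and let $\kappa'=\kappa/3$. Since $V\le W+Ct$, the first estimate in Lemma \ref{lem:euro} gives
\[
|\cD W|\le Ct^{-\kappa'}(W+t).
\]
If $|\sigma_k|\le t^{\kappa/2}$ for all $k\in\nu$, Gronwall's inequality in $\sigma$ gives $W+t\le C(W^\emptyset+t)$. By \eqref{eq:even},
\[
|\partial_\xi^i\Delta^\nu W|\le C\lambda_\nu\,t^{-i/2-\kappa'}(W^\emptyset+t).
\]
For $\xi\ge ct^{1/2+\kappa'}$, take $i=0$ and use $t\le Ct^{-2\kappa'}W^\emptyset$, which follows from \eqref{R3}. For smaller $\xi$, \eqref{eq:wxx} gives $c\xi^2\le W^\emptyset\le Ct$. We then take $i=2$ and integrate twice from $\xi=0$.
\end{proof}

\section{Model problems}\label{sec:model}

\subsection{The American basket put}

Consider the Black-Scholes model with interest rate $\rho$, dividend yields $d_i\ge0$ and positive definite covariance matrix $\Sigma$. The payoff is $(K-\sum_i\omega_iS_i)^+$ with $\omega_i>0$. Write
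\[
\tfrac12\Sigma=\sum_{k=1}^N\lambda_kq_kq_k^T,
\]
where the $q_k$ are orthogonal eigenvectors, scaled so that $\lambda_1=1$ and $\|q_k\|_\infty=1$ for $k\ge2$. For $k\ge2$, the number $\lambda_k$ is then at most the corresponding eigenvalue of $\Sigma/2$. With $\mu_i=\rho-d_i-\Sigma_{ii}/2$, the price is $e^{-\rho t}u$, where $u$ solves \eqref{eq:obst} for
\[
\psi=e^{\rho t}\Big(K-\sum_i\omega_iS_i\Big),\qquad S_i=\exp\Big(\sum_kq_{k,i}z_k-\mu_it\Big).
\]

\begin{pro}\label{pro:basket}
Suppose that, for some $a>0$ and all $i$,
\[
a\le q_{1,i}\le1/a,\qquad\sum_k\lambda_k\le1/a,\qquad d_i+\sum_{k>r}\lambda_kq_{k,i}^2\le\rho-a.
\]
Then Assumption \ref{ass} holds with constants which depend only on $a$, $\rho$, $K$ and $T$.
\end{pro}
\begin{proof}
Let $S=\sum_i\omega_iS_i$. The $\mu_i$ and $q_{k,i}$ are bounded, so each derivative of $\psi$ is at most $C(K+S)\le C(1+\psi^-)$. Further, $\partial_1\psi\le-ae^{\rho t}S$, and $|\partial_k\psi|\le e^{\rho t}S$ for $k\ge2$. This gives (A1) and (A2). A direct calculation shows that
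\[
f_\theta=e^{\rho t}\Big(\rho K-\sum_id_i^\theta\omega_iS_i\Big),\qquad d_i^\theta=d_i+\sum_{k>r}(1-\theta_k)\lambda_kq_{k,i}^2\in[0,\rho-a].
\]
Hence $f_\theta\ge aK$ where $S\le K$, and $\partial_1f_\theta+a|\partial_kf_\theta|\le0$.
\end{proof}

If all correlations are positive, the leading eigenvector has positive entries by the Perron-Frobenius theorem.

\begin{ex}
Take equal volatilities $\bar\sigma$, equal correlations $\gamma\in[\gamma_0,1)$ and no dividends, where $\gamma_0>0$ and $\bar\sigma^2(1-\gamma_0)<2\rho$. This includes the test sets B and C of \cite{HS21b}. Let $r=1$, and choose the discrete cosine basis as eigenvectors. Its unit vectors have entries of size at most $\sqrt{2/N}$, so $\eps\le\bar\sigma^2(1-\gamma)$. Theorem \ref{thm:main} gives errors $O((1-\gamma)^{m+1})$, uniformly in $N$ and in the weights. In particular, the exercise rule obtained from one- and two-dimensional problems loses only $O((1-\gamma)^4)$.
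\end{ex}

\subsection{Sharpness of the bounds}\label{subsec:sharp}

Let $\psi=t-\zeta$ with $\zeta=z_1+\ldots+z_N$, and let $r=1$ and $\lambda_2=\ldots=\lambda_N=\lambda\le1/N$. Assumption \ref{ass} holds with $f_\theta=1$.

\begin{pro}
Fix $m$, let $N=m+2$, and fix a sufficiently small $t>0$. There is $c>0$ such that, for all small $\lambda$,
\[
|u-u_{1,m}|(0,t)\ge c\lambda^{m+1},\qquad\|(u-u_{1,m})(\cdot,t)\|_\infty\ge c\lambda^2,
\]
while $b(0,t)\le-c$.
\end{pro}
\begin{proof}
By \eqref{eq:v}, the solution for $\cH_\theta$ is given by
\[
v(\zeta;a)=\sup_{\tau\le t}\E\big[-\tau+(\zeta+\sqrt{2a}B_t)^+1_{\{\tau=t\}}\big],\qquad a=1+\lambda\sum_k\theta_k.
\]
Let $\zeta=\beta(a)$ be its free boundary. Since $v(0;1)\ge\sqrt{t/\pi}-t>0$, we have $\beta(1)<0$. For $L\ge1$ we have $v(L\zeta;L^2a)\ge v(\zeta;a)$, so $\beta(a)/\sqrt a$ is non-increasing. Consequently
\[
\beta(a)-\beta(a')\ge|\beta(1)|\,(\sqrt{a'}-\sqrt a),\qquad a'\ge a\ge1.
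\]
At $\zeta=\beta(1+m\lambda)$, all problems with $|\nu|\le m$ exercise, so $u_{1,m}=\psi$. This point lies at least $c\lambda$ inside the continuation region of the full problem, and \eqref{R3} with $\nu=J$ gives $u-\psi\ge c\lambda^2$.

The point $z=0$ lies in the continuation region for every $a\ge1$, and $u-u_{1,m}=\Delta^Ju^E+\Delta^Je$. There $u^E=\sqrt{at/\pi}$, so $|\Delta^Ju^E|\ge c\lambda^{m+1}\sqrt t$. Proposition \ref{pro:param}, the chain rule and \eqref{eq:even} give $|\Delta^Je|\le C\lambda^{m+1}t^{2/3}$. These last two constants do not depend on $t$, so the first term dominates for small $t$.
\end{proof}

\section{Conclusion and outlook}\label{sec:concl}

For put-type payoffs, early exercise does not reduce the order of the principal component expansion, provided that the free boundary is expanded together with the solution. The bounds hold up to maturity and do not deteriorate with the number of assets. The scheme used in practice, with $m=1$, needs no modification. For higher orders, alignment is needed in a layer of width $O(\eps)$ around the exercise boundary.

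Our constants are not explicit and depend on $r$ and $m$. The theorem therefore describes the limit of small residual eigenvalues at a fixed order, and does not give a rate as $r$ or $m$ grows for a fixed model. We have not analysed the discretisation of the low-dimensional problems, nor tested the aligned expansion numerically. Note also that the rule $\tau_{r,m}$ needs $b_{r,m}$ at the current value of $Y$, so the low-dimensional problems have to be solved again as the state moves.

Variable coefficients, payoffs with intersecting kinks, and dividend yields which violate (A3) are not covered. For variable coefficients, the first obstacle is the monotonicity in Lemma \ref{lem:basic}, which need no longer hold.

\appendix
\section{Proof of Lemma \ref{lem:local}}\label{app}

The proof combines known tools: blow-up \cite{C77,C98}, improvement of flatness (compare \cite{LM15}) and the partial Legendre transform \cite{KN77}. We give it because the uniformity of the constants is essential.

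For $X=(z,t)$, let $|X|=\max(|z|,|t|^{1/2})$ and $Q_\varrho(X)=X+Q_\varrho$. For a unit vector $n$ and $a\in\R$, put $\pi_{n,a}=\frac12((n\cdot z-a)^+)^2$. We use the non-degeneracy estimate
\begin{equation}\label{eq:nondeg}
\sup_{Q_\varrho(X_0)}w\ge c\varrho^2\qquad\text{for }X_0\in\overline{\{w>0\}}.
\end{equation}
It follows from the maximum principle for $w-\frac{\inf f}{2d+1}(|z-z_0|^2+t_0-t)$ on $\{w>0,\ t\le t_0\}$.

\paragraph{Step 1: quadratic growth.}
Since $w_t\le K(1+w_x)$, integration along $s\mapsto(-Kse_1,s)$ gives $w(-e_1,1/K)\le1$. The parabolic Harnack inequality with bounded right-hand side then bounds $w$ on $\{|z|<1,\ -1<t<1/(2K)\}$. For $\varrho\le1$, the functions $w_\varrho=\varrho^{-2}w(\varrho z,\varrho^2t)$ also satisfy the hypotheses. Hence $w\le C|X|^2$ on a fixed cylinder.

\paragraph{Step 2: a flat scale.}
We claim that for each small $\delta>0$ there is $\varrho_0>0$, independent of $w$, such that
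\begin{equation}\label{eq:flat}
|w_\varrho-f(0)\pi_{n,0}|\le\delta\quad\text{on }Q_3,\qquad\text{for some }\varrho\in[\varrho_0,\delta^3]\text{ and some }n\text{ with }n_1\ge1/K.
\end{equation}
Otherwise, take counterexamples with $\varrho_0\to0$. By Step 1 and $W^{2,1}_q$ estimates, a subsequence converges near the origin to a function $w_\infty$, with right-hand side $f_\infty$. The limit satisfies the equation, both gradient inequalities, the growth bound, and \eqref{eq:nondeg} at the origin.

Under rescaling, the bound for the time derivative gains a factor $\varrho^{1-\kappa}$. So any blow-up limit of $w_\infty$ is independent of time. It solves $\nabla^2w=f_\infty(0)1_{\{w>0\}}$, has the origin on its free boundary, and vanishes on the cone $\{x<-K|\eta|\}$. By Caffarelli's classification \cite{C98}, a blow-up of such a solution is either $f_\infty(0)\pi_{n,0}$ or a non-zero quadratic polynomial. The cone excludes the polynomial, and the gradient inequality gives $n_1\ge1/K$. Thus $w_\infty$ is within $\delta/2$ of $f_\infty(0)\pi_{n,0}$ on $Q_3$ at some fixed scale below $\delta^3$. This contradicts the choice of the sequence.

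\paragraph{Step 3: improvement of flatness.}
There are $\vartheta,\delta_0\in(0,1/2)$ and $C$, depending only on $d$, with the following property. Let $w\ge0$ solve $Hw=-f1_{\{w>0\}}$ on $Q_1$, with $0\in\partial\{w>0\}$, $|f-1|\le\delta^2$ and $|w-\pi_{n,a}|\le\delta\le\delta_0$. Then $|a|\le C\sqrt\delta$, and there are $n',a'$ with
\begin{equation}\label{eq:improve}
|w-\pi_{n',a'}|\le\vartheta^{5/2}\delta\quad\text{on }Q_\vartheta,\qquad|n'-n|+|a'-a|\le C\delta.
\end{equation}

To prove this, rotate so that $n=e_1$. We have $w>0$ for $x>a+\sqrt{2\delta}$. By \eqref{eq:nondeg}, $w=0$ on $Q_{3/4}\cap\{x\le a-C\sqrt\delta\}$. Hence $|a|\le C\sqrt\delta$. Let $\phi=(w-\pi_{n,a})/\delta$. Where $\phi>0$ we have $w>0$, so $H\phi\le\delta$. Where $\phi<0$ we have $\pi_{n,a}>0$, so $H\phi\ge-\delta$. Thus $H|\phi|\le\delta$ in the sense of distributions. Moreover, $|\phi|\le1$, and $\phi=0$ on $Q_{3/4}\cap\{x\le-C\sqrt\delta\}$. Comparison on a half cylinder gives
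\[
|\phi|\le C(x+C\sqrt\delta)^+\quad\text{on }Q_{1/2}.
\]
Also $|H\phi|\le\delta$ for $x>C\sqrt\delta$. So, along any sequence with $\delta\to0$, a subsequence of the $\phi$ converges uniformly on $Q_{1/2}$. The limit $\phi_0$ vanishes for $x\le0$, is caloric for $x>0$, and is bounded by $1$. By odd reflection,
\[
|\phi_0-x^+(\alpha+\gamma\cdot\eta)|\le C|X|^3,\qquad|\alpha|+|\gamma|\le C.
\]
Let $n'$ be the unit vector in the direction $(1,\delta\gamma)$, and let $a'=a-\delta\alpha$. Then $(\pi_{n',a'}-\pi_{n,a})/\delta\to x^+(\alpha+\gamma\cdot\eta)$ uniformly. If $\vartheta$ is fixed with $C\vartheta^3\le\frac12\vartheta^{5/2}$, this rules out a sequence of counterexamples to \eqref{eq:improve}.

If $|f-1|\le\delta^2|X|$, the statement applies again to $w_\vartheta$, with $\vartheta^{1/2}\delta$ in place of $\delta$. Iteration gives $|w-\pi_{n_k,a_k}|\le\delta\vartheta^{5k/2}$ on $Q_{\vartheta^k}$, where
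\[
|n_{k+1}-n_k|\le C\delta\vartheta^{k/2},\qquad|a_{k+1}-a_k|\le C\delta\vartheta^{3k/2},\qquad a_k\to0.
\]
Hence $|w-\pi_{n_\infty,0}|\le C\delta|X|^{5/2}$ on $Q_1$, with $|n_\infty-n|\le C\delta$.

\paragraph{Step 4: second derivatives.}
Fix a small $\delta$, and replace $w$ by the function $w_\varrho$ from \eqref{eq:flat}. The new right-hand side $f$ has Lipschitz constant at most $C\delta^3$. At each free boundary point $X_0\in Q_2$, Step 3 applies to $w/f(X_0)$, with a multiple of $\delta$ in place of $\delta$. It gives
\begin{equation}\label{eq:pointwise}
|w-f(X_0)\pi_{n(X_0),0}(z-z_0)|\le C\delta|X-X_0|^{5/2}\quad\text{on }Q_1(X_0),\qquad|n(X_0)-n|\le C\delta.
\end{equation}
Comparing \eqref{eq:pointwise} at two points shows that $|n(X_0)-n(X_1)|\le C\delta|X_0-X_1|^{1/2}$.

Let $X\in Q_{1/4}$ with $w(X)>0$, and let $X_0$ be a nearest free boundary point, at distance $s$. Then $w>0$ on $Q_s(X)$. By \eqref{eq:nondeg} and \eqref{eq:pointwise}, we have $n(X_0)\cdot(z-z_0)\ge-C\sqrt\delta\,s^{5/4}$ there. So $w$ differs from the polynomial $\frac12f(X_0)(n(X_0)\cdot(z-z_0))^2$ by at most $C\delta s^{5/2}$ on $Q_s(X)$. Applying the interior Schauder estimate to the difference gives
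\[
|D^2w-f(X_0)\,n(X_0)\otimes n(X_0)|+|w_t|\le C\delta s^{1/2}\quad\text{on }Q_{s/2}(X),
\]
and bounds the parabolic $C^{1/2}$ seminorms of $D^2w$ and $w_t$ on this cylinder. Hence $D^2w$ and $w_t$ are uniformly $C^{1/2}$ up to the free boundary. For small $\delta$, we also have $w_{xx}\ge f(0)n_1^2-C\delta\ge c$. In particular, near the origin, $\{w>0\}=\{x>b(\eta,t)\}$.

\paragraph{Step 5: higher derivatives.}
By Step 4, the map $(x,\eta,t)\mapsto(\zeta,\eta,t)$ with $\zeta=w_x$ is bi-Lipschitz on $\{x\ge b\}$ for the parabolic distance. Its image contains a half cylinder in $\{\zeta\ge0\}$ of fixed size. There, $L=x\zeta-w$ is bounded in the parabolic space $C^{2+1/2}$, satisfies $c\le L_{\zeta\zeta}\le C$, vanishes at $\zeta=0$, and solves
\[
L_t=\nabla_\eta^2L-\frac{1+|\nabla_\eta L_\zeta|^2}{L_{\zeta\zeta}}+f(L_\zeta,\eta,t).
\]
This equation is uniformly parabolic at $L$. Difference quotients in $\eta$ and $t$, the boundary Schauder estimates \cite{L96}, and the equation itself for the normal derivatives now bound all derivatives of $L$ near the origin, by induction. Since $x=L_\zeta$ and $b=L_\zeta|_{\zeta=0}$, the lemma follows on scaling back by the factor $\varrho\ge\varrho_0$.\qed

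\end{document}
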